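\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,euscript,hyperref}

\newtheorem{mthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\pol}{{\EuScript K}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\veps}{\varepsilon}

\title[Complements of convex polyhedra by interpolation]{On complements of convex polyhedra as polynomial images of $\R^n$: a proof by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short constructive proof of a theorem of Fernando and Ueno: if $n\geq2$ and $\pol\subsetneq\R^n$ is a convex polyhedron that does not disconnect $\R^n$, then $\R^n\setminus\pol$ and $\R^n\setminus\Int(\pol)$ are polynomial images of $\R^n$. The proof uses no induction. It rests on Hermite interpolation in one variable and on the intermediate value theorem, and it applies to every finite union of open or closed half-spaces whose boundaries are not all parallel. The degree of the resulting map is linear in the number of half-spaces.
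\end{abstract}

\maketitle

\section*{Introduction}

A subset of $\R^n$ is called here a \emph{polynomial image} of $\R^n$ if it equals $f(\R^n)$ for a map $f:\R^n\to\R^n$ with polynomial components. Allowing quotients of polynomials whose denominators have no real zeros gives the larger class of \emph{regular images}. Sets of both kinds are semialgebraic, and Gamboa \cite{g} asked which semialgebraic sets arise in this way. Work on his question has produced obstructions \cite{fg1,fg2} as well as constructions, the latter mainly for sets with piecewise linear boundary \cite{fg1,fgu,u}.

This article concerns complements of convex polyhedra. We write $\Int(\pol)$ for the interior of a convex set $\pol$ in its affine hull, which is also its interior as a manifold with boundary. A \emph{layer} is the closed region between two distinct parallel hyperplanes. Our aim is a short proof of the following result.

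\begin{mthm}[Fernando--Ueno]\label{main}
Let $n\geq2$ and let $\pol\subsetneq\R^n$ be a convex polyhedron, bounded or not and of any dimension, that is neither a layer nor a hyperplane. Then $\R^n\setminus\pol$ and $\R^n\setminus\Int(\pol)$ are polynomial images of $\R^n$.
\end{mthm}

This contains the main theorem of \cite{fu1}, which provides polynomial maps for bounded $\pol$ and regular maps for unbounded $\pol$. The conditions $\pol\neq\R^n$ and $n\geq2$ are implicit there, and both are needed: an image is never empty, and an open half-line is not a regular image of $\R$.

Theorem \ref{main} was obtained in stages. Ueno \cite{u} treated the plane. Starting from that case, Fernando and Ueno \cite{fu1} argued by induction on the dimension and on the number of facets. They used two types of trimming maps, each in a polynomial and a regular version controlled by estimates on derivatives, and a separate construction for $\dim(\pol)<n$. They then obtained polynomial maps for unbounded polyhedra, for $n=3$ in \cite{fu2} and for all $n$ in \cite[Thms.\ 1.3 and 1.4]{fu3}. The last proof is again inductive, and it also needs a separation result for semialgebraic sets by rational functions.

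These proofs cut out $\pol$ one facet at a time. We regard its complement as a union of half-spaces instead, and cover all of them at once.

\begin{mthm}\label{union}
Let $\Ss\subset\R^n$ be a finite union of half-spaces, each of them open or closed, whose boundary hyperplanes are not all parallel. Then $\Ss$ is a polynomial image of $\R^n$.
\end{mthm}

The idea is as follows. In suitable coordinates $(x,y)\in\R^{n-1}\times\R$, each half-space lies above or below the graph of an affine function $a_i(x)$. We attach to it a number $t_i$, positive in the first case and negative in the second, and use a map
\[
G(u,t):=\Big(tu,\ \sum_j\phi_j(t)\,a_j(tu)+M(1+\|u\|^2)\,t\prod_j(t-t_j)^2\Big).
\]
The $\phi_j$ are interpolation polynomials that make $G(\cdot,t_i)$ a parametrization of the $i$th graph. For large $M$, the last summand pushes $G(u,t)$ into the half-space whose number $t_i$ is nearest to $t$. The intermediate value theorem then shows that the image of $G$ is the closure of $\Ss$. To get $\Ss$ itself, we first collapse the hyperplane $\{t=t_i\}$ to a point for each open half-space.

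Several ingredients come from earlier work. Computing an image one vertical line at a time is the method of \cite{fu1}. The contraction $(u,t)\mapsto(tu,t)$, which we use in two forms, appears in \cite[\S2]{fu1}. Letting one variable visit the pieces of a finite union in turn is the strategy of \cite{fu4} for polynomial images of a closed ball. The map of Lemma \ref{half} onto an open half-plane is due to Fernando and Gamboa \cite{fg1}. No result of these articles is assumed below.

Section \ref{s1} collects two elementary facts on half-spaces. The map $G$ is built in Section \ref{s2}, and both theorems are deduced in Section \ref{s3}. Section \ref{s4}, which the proofs do not need, estimates degrees.

\section{Preliminaries on convex polyhedra and half-spaces}\label{s1}

A \emph{half-space} is a set $\{h>0\}$ or $\{h\geq0\}$, where $h$ is a polynomial of degree one; we denote the linear part of $h$ by $\vec h$. A \emph{convex polyhedron} is a finite intersection of closed half-spaces. Affine changes of coordinates clearly preserve the class of polynomial images.

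\begin{lem}\label{compl}
Let $\pol:=\{h_1\leq0,\ldots,h_m\leq0\}$ be a nonempty convex polyhedron and let $E$ be the set of indices $i$ such that $h_i$ vanishes identically on $\pol$. Then
\[
\R^n\setminus\pol=\bigcup_{i=1}^m\{h_i>0\}\quad\text{and}\quad
\R^n\setminus\Int(\pol)=\bigcup_{i\in E}\{h_i>0\}\cup\bigcup_{i\notin E}\{h_i\geq0\}.
\]
\end{lem}
\begin{proof}
The first equality is clear. For the second, let $p\in\pol$. The $h_i$ with $i\in E$ vanish on the affine hull of $\pol$, so $p\in\Int(\pol)$ if $h_i(p)<0$ for all $i\notin E$. Conversely, an affine function that is $\leq0$ on $\pol$ and vanishes at a point of $\Int(\pol)$ vanishes on all of $\pol$.
\end{proof}

\begin{lem}[{cf.\ \cite[1.4(iv)]{fg1}}]\label{half}
If $n\geq2$, every half-space of $\R^n$ is a polynomial image of $\R^n$.
\end{lem}
\begin{proof}
Taking products with the identity of $\R^{n-2}$, we may assume $n=2$. For a closed half-plane use $(s,t)\mapsto(s,t^2)$. For an open one use
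\[
f(s,t):=\big(s(st-1),\ (st-1)^2+t^2\big),
\]
whose second component is everywhere positive. For $c\in\R$ and $s>0$ we have
\[
f\Big(s,\frac{s+c}{s^2}\Big)=\Big(c,\ \frac{c^2}{s^2}+\frac{(s+c)^2}{s^4}\Big).
\]
The last entry tends to $+\infty$ as $s\to0$ and to $0$ as $s\to+\infty$, so $f(\R^2)=\R\times{]0,+\infty[}$.
\end{proof}

\section{Sweeping tools}\label{s2}

Throughout this section $\Ss_1,\ldots,\Ss_m$ are half-spaces of $\R^n$, with $m\geq2$, and $H_i$ is the boundary hyperplane of $\Ss_i$. Points of $\R^n=\R^{n-1}\times\R$ are written $(u,t)$ in the source of a map and $(x,y)$ in its target.

\subsection{Placing half-spaces in sweeping position}

\begin{define}\label{position}
The half-spaces $\Ss_1,\ldots,\Ss_m$ are in \emph{sweeping position} if there are affine functions $a_i:\R^{n-1}\to\R$ and signs $\veps_i=\pm1$ such that:
\begin{itemize}
\item[(i)] $\Int(\Ss_i)=\{\veps_i(y-a_i(x))>0\}$ for each $i$;
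\item[(ii)] $\veps_1=1$, $\veps_2=-1$ and $a_1(0)=a_2(0)=0$.
\end{itemize}
\end{define}

\begin{lem}\label{place}
If $H_1$ and $H_2$ are not parallel, then $\Ss_1,\ldots,\Ss_m$ are in sweeping position in suitable affine coordinates.
\end{lem}
\begin{proof}
Write $\Int(\Ss_i)=\{h_i>0\}$. The forms $\vec h_1,\vec h_2$ are linearly independent, so the open set $\{\vec h_1>0>\vec h_2\}$ is nonempty. It therefore contains a vector $\vec e$ at which no $\vec h_i$ vanishes. Take a point of $H_1\cap H_2$ as origin and $\vec e$ as last basis vector. The coefficient of $y$ in $h_i$ is then $\vec h_i(\vec e\,)$, and we let $\veps_i$ be its sign.
\end{proof}

\subsection{The sweeping map}

Assume that $\Ss_1,\ldots,\Ss_m$ are in sweeping position. Define the \emph{nodes} $t_1:=1$, $t_2:=-1$ and $t_i:=\veps_i\cdot i$ for $3\leq i\leq m$, and put
\[
W(t):=t\prod_{j=1}^m(t-t_j)^2,\qquad I_i:=\{t\in\R:\ |t-t_i|\leq|t-t_j|\ \text{for all } j\}.
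\]
The $I_i$ are closed intervals that cover $\R$. Each $I_i$ is a neighborhood of $t_i$ and contains no other node. Since the nodes nearest to $0$ are $1$ and $-1$,
\begin{equation}\label{signs}
\veps_it\geq0\ \text{ for all } t\in I_i,\qquad\text{and}\qquad 0\in I_i\iff i\in\{1,2\}.
\end{equation}

\begin{lem}\label{interp}
There is a polynomial $g(u,t)$ such that, for each $i$ and each $(u,t)\in\R^{n-1}\times I_i$,
\begin{equation}\label{key}
g(u,t)=a_i(tu)+\theta\,W(t)\quad\text{for some real number }\theta=\theta_i(u,t)\geq1.
\end{equation}
\end{lem}
\begin{proof}
By Hermite interpolation there are polynomials $\phi_1(t),\ldots,\phi_m(t)$ of degree $\leq2m$ with $\phi_j(0)=0$, $\phi_j(t_i)=\delta_{ij}$ and $\phi_j'(t_i)=0$ for all $i,j$. Put $A(u,t):=\sum_j\phi_j(t)a_j(tu)$. As the $a_j$ are affine, we can write
\[
A(u,t)-a_i(tu)=\sum_{j=1}^m(\phi_j(t)-\delta_{ij})\,a_j(tu)=d_{i0}(t)+\sum_{k=1}^{n-1}d_{ik}(t)\,u_k,
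\]
where the $d_{ik}$ are polynomials of degree $\leq2m+1=\deg(W)$. They are divisible by $(t-t_i)^2$, because each $\phi_j-\delta_{ij}$ is. For $i\in\{1,2\}$ they are also divisible by $t$, because $A(u,0)-a_i(0)=0$.

By \eqref{signs}, these factors cancel all the zeros of $W$ in $I_i$. Thus the rational function $r_{ik}:=d_{ik}/W$ has no pole in the closed interval $I_i$. It also has a finite limit at infinity, so it is bounded on $I_i$. Let $C$ be a common bound for all $i,k$. Then
\[
\Big|r_{i0}(t)+\sum_{k=1}^{n-1}r_{ik}(t)\,u_k\Big|\leq nC(1+\|u\|^2)\quad\text{on }\R^{n-1}\times I_i,
\]
and so $g:=A+M(1+\|u\|^2)W$ satisfies \eqref{key} for $M:=nC+1$.
\end{proof}

With this $g$, we define the \emph{sweeping map}
\[
G:\R^n\to\R^n,\quad(u,t)\mapsto(tu,\,g(u,t)).
\]

\begin{lem}\label{sweep}
The sweeping map satisfies:
\begin{itemize}
\item[(i)] $G(\{t=t_i\})=H_i$ for each $i$, and $G(\{t=0\})\subset H_1$;
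\item[(ii)] $G(\{W(t)\neq0\})=\bigcup_{i=1}^m\Int(\Ss_i)$.
\end{itemize}
\end{lem}
\begin{proof}
(i) By \eqref{key} we have $G(u,t_i)=(t_iu,a_i(t_iu))$, and $t_i\neq0$. As $0\in I_1$, we also have $G(u,0)=(0,a_1(0))$.

(ii) Suppose $W(t)\neq0$ and choose $i$ with $t\in I_i$. By \eqref{signs}, $\veps_iW(t)>0$, so \eqref{key} gives $G(u,t)\in\Int(\Ss_i)$.

Conversely, fix $(x,y)\in\Int(\Ss_i)$. On the half-line $L:=\{t\in\R:\veps_it>0\}$ consider the continuous function
\[
\gamma(t):=\veps_i\big(g(x/t,\,t)-y\big).
\]
It is enough to find a zero $s$ of $\gamma$ that is not a node, for then $W(s)\neq0$ and $G(x/s,s)=(x,y)$. For each $j$ and each $t\in L\cap I_j$, equality \eqref{key} reads
\[
\gamma(t)=\veps_i(a_j(x)-y)+\theta\,|W(t)|,\qquad\theta\geq1.
\]
Hence $\gamma(t_i)<0$, $\gamma(t)\to+\infty$ as $|t|\to\infty$, and $\gamma$ has a local minimum at every node in $L$. Move from $t_i$ away from $0$, and let $s$ be the first zero of $\gamma$ that is met. Since $\gamma<0$ between $t_i$ and $s$, there is no local minimum at $s$. So $s$ is not a node.
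\end{proof}

\begin{example}
For $\Ss_1:=\{y\geq x\}$ and $\Ss_2:=\{y\leq-x\}$ in $\R^2$ one can take
\[
G(u,t)=\big(tu,\ \tfrac12t^2(3-t^2)u+2(1+u^2)\,t(t^2-1)^2\big).
\]
Indeed, for $t\geq0$ equality \eqref{key} holds with $\theta=2(1+u^2)-\frac{t+2}{2(t+1)^2}\,u\geq1$, and the case $t\leq0$ follows from $g(-u,-t)=-g(u,t)$. The image of $G$ is the complement of the open quadrant $\{|y|<x\}$.
\end{example}

\section{Complements of a convex polyhedron and of its interior}\label{s3}

It remains to discard the boundary points that do not belong to the given union.

\begin{proof}[Proof of Theorem \ref{union}]
Write $\Ss=\Ss_1\cup\cdots\cup\Ss_m$. Every half-space contains a closed half-space with parallel boundary. So, after adding at most two redundant members and renumbering, we may assume that $\Ss_1,\Ss_2$ are closed and $H_1,H_2$ are not parallel. By Lemma \ref{place} we may also assume that the half-spaces are in sweeping position. Let $G$ be their sweeping map.

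Let $J$ be the set of indices $i$ such that $\Ss_i$ is open. No hyperplane is parallel to both $H_1$ and $H_2$, so each $H_i$ meets $H_1\cup H_2\subset\Ss$. By Lemma \ref{sweep}(i), for each $i\in J$ there is $p_i\in\R^{n-1}$ with $G(p_i,t_i)\in\Ss$. Choose a polynomial map $p:\R\to\R^{n-1}$ of degree $\leq|J|$ with $p(t_i)=p_i$ for all $i\in J$, and define
\[
\sigma:\R^n\to\R^n,\quad(u,t)\mapsto\Big(p(t)+u\prod_{i\in J}(t-t_i),\ t\Big).
\]
For $i\in J$ this map collapses $\{t=t_i\}$ to the point $(p_i,t_i)$. It sends every other hyperplane $\{t=c\}$ onto itself. By Lemma \ref{sweep},
\[
(G\circ\sigma)(\R^n)=\bigcup_{i=1}^m\Int(\Ss_i)\ \cup\ \bigcup_{i\notin J}H_i\ \cup\ \{G(p_i,t_i):\ i\in J\}.
\]
The first two terms make up $\Ss$, and the third is contained in $\Ss$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\pol=\varnothing$, use the identity. Otherwise write $\pol=\{h_1\leq0,\ldots,h_m\leq0\}$ with $m\geq1$. If the hyperplanes $\{h_i=0\}$ are not all parallel, apply Theorem \ref{union} to the two unions of Lemma \ref{compl}. If they are all parallel, then $\pol$ is a hyperplane, a layer or a half-space. The first two cases are excluded. In the third, $\R^n\setminus\pol$ and $\R^n\setminus\Int(\pol)$ are half-spaces, and Lemma \ref{half} applies.
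\end{proof}

\section{Application: Degree of the representations}\label{s4}

The \emph{degree} of a polynomial map is the largest degree of its components. In an inductive construction each facet costs a further composition, so the degree bounds multiply. The sweeping map gives linear bounds, and for $\R^n\setminus\Int(\pol)$ with $n$ fixed this order of growth is optimal.

\begin{prop}
Let $n\geq2$ and let $\pol\subset\R^n$ be an $n$-dimensional convex polyhedron with $m\geq1$ facets that is not a layer. Then:
\begin{itemize}
\item[(i)] $\R^n\setminus\Int(\pol)$ and $\R^n\setminus\pol$ are images of polynomial maps $\R^n\to\R^n$ of degrees at most $2m+3$ and $4m+7$ respectively.
\item[(ii)] Every polynomial map $f:\R^n\to\R^n$ with image $\R^n\setminus\Int(\pol)$ has degree $d\geq1+m/n$.
\end{itemize}
\end{prop}
\begin{proof}
(i) For $m=1$ use Lemma \ref{half}. Otherwise describe $\pol$ by one inequality for each facet. For a list of $\ell$ half-spaces, the sweeping map has degree $\leq2$ in $u$ and $\leq2\ell+1$ in $t$. As $\deg(\sigma)\leq|J|+1$ and $\sigma$ preserves $t$, we get $\deg(G\circ\sigma)\leq2\ell+2|J|+3$. For $\R^n\setminus\Int(\pol)$ all the half-spaces are closed, so $\ell=m$ and $J=\varnothing$. For $\R^n\setminus\pol$ we have $\ell=m+2$ and $|J|=m$.

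(ii) The Jacobian determinant of $f$ has degree $\leq n(d-1)$, and it is not identically zero by Sard's theorem. Let $Z\subset\C^n$ be its zero set and $V$ the Zariski closure of $f(Z)$. Then $V$ has dimension $\leq n-1$ and at most $n(d-1)$ irreducible components. The points of $\partial\pol$ lie in $f(\R^n)$ but not in its interior, so they are critical values by the inverse function theorem. Hence $V$ contains the $m$ complex hyperplanes spanned by the facets of $\pol$. These are irreducible components of $V$, so $m\leq n(d-1)$.
\end{proof}

\end{document}
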